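\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Reaction-cross-diffusion systems]{A short existence proof for renormalized solutions to reaction-cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chen and J\"ungel on global renormalized solutions to the $n$-species Shigesada-Kawasaki-Teramoto system with entropy-dissipating reactions of arbitrary growth. It uses one approximation parameter, a logarithmic truncation, and a time average, and it needs no defect measures. It covers all cases with self-diffusion. A separate argument allows one self-diffusion coefficient to vanish, or both if $n=2$. The remaining case of the original statement, $n\ge3$ with at least two vanishing self-diffusion coefficients, is not proved. We show that the truncation bound behind the original proof fails there.
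\end{abstract}

\maketitle

\section{Introduction}

The entropy of a reaction-cross-diffusion system may control the densities for all times without making the reaction rates integrable. For diagonal diffusion, Fischer \cite{Fis15} overcame this difficulty by means of renormalized solutions. Chen and J\"ungel \cite{ChJu17} carried his approach over to the population model of Shigesada, Kawasaki, and Teramoto \cite{SKT79}. We give a shorter proof of their theorem, with one exception that is described below.

Let $\Omega\subset\R^d$ be a bounded domain with Lipschitz boundary, as is also needed in \cite{ChJu17}. The densities $u=(u_1,\ldots,u_n)$ take values in $\R^n_+=[0,\infty)^n$ and solve
\begin{equation}\label{1.eq}
\begin{aligned}
  &\pa_tu-\diver(A(u)\na u-ub)=f(u)\quad\mbox{in }\Omega,\ t>0,\\
  &(A(u)\na u-ub)\nu=0\quad\mbox{on }\pa\Omega,\qquad u(\cdot,0)=u^0.
\end{aligned}
\end{equation}
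The $n\times d$ matrices $\na u$ and $ub$ have the rows $\na u_i$ and $u_ib_i$, and
$$
  A_{ij}(u)=\delta_{ij}\bigg(a_{i0}+\sum_{k=1}^na_{ik}u_k\bigg)+a_{ij}u_i,
  \qquad a_{i0},\,a_{ij}\ge0.
$$
For given $\pi_i>0$ and $\lambda_i\in\R$, the entropy density is
$$
  h(u)=\sum_{i=1}^n\pi_i\big(u_i(\log u_i-1+\lambda_i)+e^{-\lambda_i}\big)\ge0.
$$
We write $Q_T=\Omega\times(0,T)$ and $\rho=u_1+\cdots+u_n$.

Weak solutions under growth conditions on $f$ were constructed in \cite{CDJ18}, using the entropy method of \cite{Jue15}. Renormalized solutions have since been obtained for energy-reaction-diffusion systems \cite{FHKM22}, nonlinear diffusion \cite{FFKT23}, and interface problems \cite{HoTa26}. For \eqref{1.eq}, we know of no existence proof besides \cite{ChJu17} and its journal version \cite{ChJu19a}. The hypotheses are those of \cite{ChJu17}.
\begin{itemize}
\item[(H1)] $b_i\in L^\infty(Q_T;\R^d)$ for all $i$ and all $T>0$.
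\item[(H2)] $f\in C^0(\R^n_+;\R^n)$.
\item[(H3)] $u^0:\Omega\to\R^n_+$ is measurable and $\int_\Omega h(u^0)dx<\infty$.
\item[(H4)] $f(u)\cdot h'(u)=\sum_i\pi_if_i(u)(\log u_i+\lambda_i)\le0$ for $u\in(0,\infty)^n$.
\item[(H5$'$)] All $\pi_i=1$, and $\alpha:=\min_i\big(a_{ii}-\frac14\sum_{j=1}^n(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2\big)>0$.
\item[(H5$''$)] $\pi_ia_{ij}=\pi_ja_{ji}>0$ for $i\ne j$, and either all $a_{i0}>0$ or all $a_{ii}>0$.
\end{itemize}

Let $\X$ be the space of all $\varphi\in C^2(\R^n_+)$ that are constant outside a bounded set. Let $\T_T$ be the space of all $\psi\in H^1(Q_T)\cap L^\infty(Q_T)$ with $\psi(\cdot,T)=0$, extended by zero for $t>T$. For $\varphi\in\X$ and $\psi\in\T_T$, we define the residual of $u$ by
\begin{align*}
  R_\varphi(\psi)&=\int_{Q_T}\Big(-\varphi(u)\pa_t\psi+(A(u)\na u-ub):\na(\varphi'(u)\psi)-\varphi'(u)\cdot f(u)\psi\Big)dxdt\\
  &\phantom{xx}{}-\int_\Omega\varphi(u^0)\psi(\cdot,0)dx.
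\end{align*}

\begin{definition}[Renormalized solution]
A function $u:\Omega\times(0,\infty)\to\R^n_+$ is a {\em renormalized solution} to \eqref{1.eq} if, for every $T>0$, the space $L^2(0,T;H^1(\Omega))$ contains all $u_i$ or all $\sqrt{u_i}$, and $R_\xi(\phi)=0$ for all smooth $\xi\in\X$ and all $\phi\in C^\infty(\overline\Omega\times[0,T])$ with $\phi(\cdot,T)=0$.
\end{definition}

In the second alternative, $\na u_i$ means $2\sqrt{u_i}\na\sqrt{u_i}$. In both, $\na u$ is square integrable where $\rho$ is bounded, so $R_\varphi$ is well defined. Expanding $\na(\xi'(u)\phi)$ gives the formulation in \cite{ChJu17}.

\begin{theorem}[Global existence]\label{thm.ex}
Assume {\rm (H1)--(H4)}, one of {\rm (H5$'$)} and {\rm (H5$''$)}, and one of the following:
\begin{itemize}
\item[\rm (i)] all $a_{ii}$ are positive, which is automatic under {\rm (H5$'$)};
\item[\rm (ii)] exactly one $a_{ii}$ vanishes;
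\item[\rm (iii)] $n=2$ and $a_{11}=a_{22}=0$.
\end{itemize}
Then \eqref{1.eq} has a renormalized solution with $\int_\Omega h(u(t))dx<\infty$ for all $t>0$.
\end{theorem}

{\em This falls short of \cite[Theorem 1]{ChJu17} in one case: {\rm (H5$''$)} with $n\ge3$ and at least two vanishing $a_{ii}$.} We have no proof for that case, and we do not think that \cite{ChJu17} contains one. There, the limits are carried out in case (i), and the other case is said to be similar. However, the defect measures are bounded by means of an $L^2$ estimate for $\na u$. Remark \ref{rem.no} shows that, when two $a_{ii}$ vanish, no choice of truncations gives a corresponding pointwise bound by the entropy production. The journal version \cite{ChJu19a} adds ``with self-diffusion'' to its title. To our knowledge, (ii) and (iii) have not been proved before for $n\ge2$.

The proof of case (i) has three steps.

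{\em Step 1: Approximation scheme.} We use an implicit Euler scheme in the entropy variables and cap the densities at the inverse time step $1/\tau$. All coefficients are then bounded, an $H^1$ regularization suffices, and nonlinear functions of the solution are admissible test functions.

{\em Step 2: Limit $\tau\to0$.} The equation for $\varphi(u^\tau)$ contains two terms whose limits we cannot identify: a quadratic gradient term and a time discretization error. If $\eps h\pm\varphi$ are entropies for the diffusion operator, both terms are bounded by $\eps$ times their counterparts in the entropy inequality.

{\em Step 3: Limit $\eps\to0$.} A truncation $\Phi$ of the identity that is spread over $K\le\rho\le Ke^{1/\eps}$ has this property, up to a constant. A time average transfers the $O(\eps)$ error from $\Phi$ to $\xi=\xi\circ\Phi$.

The strategy of truncating, passing to the limit up to an error, and applying a chain rule is due to Fischer \cite{Fis15}, and so is the form of $\Phi$. Logarithmic cutoffs come from the weak-strong uniqueness proofs in \cite{Fis17,ChJu19b}. The discretization in entropy variables follows \cite{Jue15}, and Lemma \ref{lem.A}(a) is from \cite{CDJ18}. Bounded monotone density maps and time averages are classical tools for elliptic-parabolic problems \cite{AlLu83}. Compared with \cite{ChJu17}, we dispense with the higher-order regularization, the intermediate weak solutions and their second limit, the Gagliardo-Nirenberg estimates, the defect measures and their decomposition into level sets, and the chain rule with measure data quoted from \cite{Fis15}.

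Section \ref{sec.approx} treats the approximate problem, Section \ref{sec.est} the uniform estimates, and Section \ref{sec.tau} the limit $\tau\to0$. These sections hold under either of (H5$'$) and (H5$''$), without (i)--(iii). Section \ref{sec.eps} completes case (i). Section \ref{sec.no} is needed only for (ii) and (iii).

\section{Existence for an approximate problem}\label{sec.approx}

For $z\in\R^n$, set
$$
  D_\varphi(u;z)=z\cdot\varphi''(u)A(u)z.
$$
If $z$ is a matrix, we sum over its columns. We call $\varphi\in\X$ {\em $\eps$-convex} if $D_\varphi\ge-\eps D_h$ for all $u\in(0,\infty)^n$ and $z\in\R^n$.

\begin{lemma}\label{lem.A}
{\rm (a)} There is $c>0$ such that $D_h\ge c|z|^2$ if all $a_{ii}>0$, and $D_h\ge c\sum_iz_i^2/u_i$ otherwise. In particular, $D_h\ge c|z|^2/(1+\rho)$.

{\rm (b)} If $\varphi$ is $\eps$-convex, then $\varphi+\eps h$ is convex.
\end{lemma}

\begin{proof}
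(a) With $c_{ij}=\pi_ia_{ij}$, we have
\begin{equation}\label{2.D}
  D_h=\sum_i\Big(\pi_ia_{i0}\frac{z_i^2}{u_i}+2c_{ii}z_i^2\Big)
  +\sum_{i<j}\Big(c_{ij}\frac{u_j}{u_i}z_i^2+(c_{ij}+c_{ji})z_iz_j+c_{ji}\frac{u_i}{u_j}z_j^2\Big).
\end{equation}
Under (H5$''$), the last bracket equals $c_{ij}(u_jz_i+u_iz_j)^2/(u_iu_j)$. Under (H5$'$), it is at least $-\frac12(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2(z_i^2+z_j^2)$, so that $D_h\ge2\alpha|z|^2$.

(b) This is Lyapunov's argument. Fix $u$ and let $z(t)=e^{-tA(u)}z$. By (a), $z(t)\cdot h''z(t)$ decays exponentially, so $z(t)\to0$. The function $z(t)\cdot(\varphi''+\eps h'')z(t)$ has the derivative $-2(D_\varphi+\eps D_h)\le0$ and tends to zero. Hence it is nonnegative at $t=0$.
\end{proof}

For $0<\tau<1$, define
$$
  U_i^\tau(w)=\min\{e^{w_i/\pi_i-\lambda_i},1/\tau\},\qquad
  f^\tau(u)=\min\{1,(1/\tau-\rho)^+\}f(u),
$$
and $B(u)=A(u)h''(u)^{-1}$, which is a polynomial in $u$. Let $b^\tau$ be the mean of $b$ on each time interval $((k-1)\tau,k\tau]$, $k\ge1$. We seek $w^\tau:(0,\infty)\to H^1(\Omega;\R^n)$, constant on these intervals. We set $u^\tau=U^\tau(w^\tau)$ for $t>0$, $u_i^\tau=\min\{u_i^0,1/\tau\}$ for $t\le0$, and $\hat u^\tau(t)=u^\tau(t-\tau)$. The scheme reads
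\begin{equation}\label{2.sch}
  \int_\Omega\Big(\frac{u^\tau-\hat u^\tau}{\tau}-f^\tau(u^\tau)+\tau w^\tau\Big)\cdot\psi\,dx
  +\int_\Omega\big(B(u^\tau)\na w^\tau-u^\tau b^\tau+\tau\na w^\tau\big):\na\psi\,dx=0
\end{equation}
for all $t>0$ and $\psi\in H^1(\Omega;\R^n)$.

\begin{lemma}
Problem \eqref{2.sch} has a solution.
\end{lemma}

\begin{proof}
Consider one time step, so that $\hat u^\tau$ is known and bounded. Given $\bar w\in L^2(\Omega;\R^n)$, replace $u^\tau$ by $U^\tau(\bar w)$. This gives a linear problem whose coefficients and data are bounded independently of $\bar w$. It is coercive on $H^1$, because $y\cdot B(u)y=D_h(u;h''(u)^{-1}y)\ge0$. By the Lax-Milgram lemma, it has a unique solution $S(\bar w)$, which lies in a fixed ball of $H^1$.

If $\bar w_k\to\bar w$ in $L^2$, the coefficients and data converge boundedly a.e.\ along subsequences. Every weak $H^1$ limit point of $S(\bar w_k)$ therefore equals $S(\bar w)$. Thus $S:L^2\to L^2$ is continuous with relatively compact range, and Schauder's theorem yields a fixed point.
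\end{proof}

\section{Uniform estimates}\label{sec.est}

Set $Z^\tau=h''(u^\tau)^{-1}\na w^\tau$, so that $B(u^\tau)\na w^\tau=A(u^\tau)Z^\tau$. Then $\na u_i^\tau=Z_i^\tau$ where $u_i^\tau<1/\tau$, and $\na u_i^\tau=0$ elsewhere. We define $E_\varphi^\tau$ by
$$
  \varphi'(u^\tau)\cdot\frac{u^\tau-\hat u^\tau}{\tau}
  =\frac{\varphi(u^\tau)-\varphi(\hat u^\tau)}{\tau}+E_\varphi^\tau,
  \qquad\mbox{and set}\quad P_\varphi^\tau=D_\varphi(u^\tau;Z^\tau)+E^\tau_\varphi.
$$
Note that $E_\varphi^\tau\ge0$ if $\varphi$ is convex. By Lemma \ref{lem.A}(b),
\begin{equation}\label{3.P}
  P_\varphi^\tau\ge-\eps P_h^\tau\quad\mbox{if $\varphi$ is $\eps$-convex.}
\end{equation}

\begin{lemma}\label{lem.epi}
For every $T>0$, there is $C_T>0$ such that, for all sufficiently small $\tau$,
$$
  \sup_{t\le T}\int_\Omega h(u^\tau)dx+\int_{Q_T}\big(P_h^\tau+\tau|\na w^\tau|^2+\tau|w^\tau|^2\big)dxdt\le C_T.
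$$
\end{lemma}

\begin{proof}
Choose $\psi=w^\tau$ in \eqref{2.sch}. We have $w_i^\tau\ge\pa_ih(u^\tau)$, with equality unless $u_i^\tau=1/\tau$. In the latter case, $u_i^\tau\ge\hat u_i^\tau$ and $f^\tau(u^\tau)=0$. Together with (H4), this gives
$$
  (u^\tau-\hat u^\tau)\cdot w^\tau\ge(u^\tau-\hat u^\tau)\cdot h'(u^\tau),\qquad f^\tau(u^\tau)\cdot w^\tau\le0.
$$
By Lemma \ref{lem.A}(a) and $\rho\le C(1+h)$, the drift term satisfies
$$
  u^\tau b^\tau:\na w^\tau=\sum_i\pi_ib_i^\tau\cdot Z_i^\tau\le\tfrac12D_h(u^\tau;Z^\tau)+C(1+h(u^\tau)).
$$
Hence
$$
  \int_\Omega\Big(\frac{h(u^\tau)-h(\hat u^\tau)}{\tau}+\tfrac12P_h^\tau+\tau|\na w^\tau|^2+\tau|w^\tau|^2\Big)dx
  \le C\int_\Omega(1+h(u^\tau))dx.
$$
For small $\tau$, we have $h(u^\tau(0))\le h(u^0)$ and $C\tau\le\frac12$, and the discrete Gronwall inequality applies.
\end{proof}

Now let $\varphi\in\X$, and let $\tau$ be so small that $\varphi$ is constant on $\{\rho\ge1/\tau-1\}$. For scalar $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$, the test function $\varphi'(u^\tau)\psi$ in \eqref{2.sch} gives
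\begin{equation}\label{3.phi}
  \int_\Omega\Big(\frac{\varphi(u^\tau)-\varphi(\hat u^\tau)}{\tau}\psi+G^\tau\cdot\na\psi-g^\tau\psi\Big)dx
  =-\int_\Omega P_\varphi^\tau\psi\,dx,
\end{equation}
where
\begin{align*}
  G^\tau&=\varphi'(u^\tau)^\top\big(A(u^\tau)\na u^\tau-u^\tau b^\tau+\tau\na w^\tau\big),\\
  g^\tau&=\varphi'(u^\tau)\cdot(f(u^\tau)-\tau w^\tau)+\varphi''(u^\tau)\na u^\tau:(u^\tau b^\tau-\tau\na w^\tau).
\end{align*}
Since $\varphi'$ has compact support, Lemmas \ref{lem.A} and \ref{lem.epi} bound $G^\tau$ and $\na\varphi(u^\tau)$ in $L^2(Q_T)$ and $g^\tau$ in $L^1(Q_T)$. Moreover, $\pm\varphi$ are $C_\varphi$-convex for some $C_\varphi>0$, so \eqref{3.P} bounds $P_\varphi^\tau$ in $L^1(Q_T)$.

\section{The limit $\tau\to0$}\label{sec.tau}

\begin{lemma}\label{lem.conv}
Along a sequence $\tau\to0$, we have $u^\tau\to u$ a.e.\ in $\Omega\times(0,\infty)$, where $\int_\Omega h(u(t))dx<\infty$ for all $t>0$. For every $T>0$, weakly in $L^2(0,T;H^1(\Omega))$, we have $u_i^\tau\rightharpoonup u_i$ if all $a_{jj}>0$, and $\sqrt{u_i^\tau}\rightharpoonup\sqrt{u_i}$ otherwise.
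\end{lemma}

\begin{proof}
We use \cite[Theorem 5]{Sim87}. Let $X_0\subset X_1\subset X_2$ be continuously embedded Banach spaces, the first embedding being compact. A bounded subset of $L^1(0,T;X_0)$ is relatively compact in $L^1(0,T;X_1)$ if $\|v(\cdot+s)-v\|_{L^1(0,T-s;X_2)}\to0$ as $s\to0$, uniformly on the subset.

Take $X_0=H^1(\Omega)$, $X_1=L^2(\Omega)$, $X_2=H^d(\Omega)'$, and $\varphi\in\X$. Since $H^d\subset H^1\cap L^\infty$, equation \eqref{3.phi} bounds the sum of the $X_2$ norms of the jumps of the step function $\varphi(u^\tau)$ on $(0,T)$. The norm of the translation difference is therefore $O(s)$, and a subsequence of $\varphi(u^\tau)$ converges a.e.

A diagonal sequence achieves this for all $T$ and for all $\varphi$ in a countable subset of $C_c^2(\R^n_+)$ that is dense in the supremum norm. Then, at almost every point, $u^\tau$ either converges or tends to infinity. By Fatou's lemma and Lemma \ref{lem.epi}, the second alternative occurs only on a null set, and $\int_\Omega h(u(t))dx\le C_T$ for a.e.\ $t\le T$. At the exceptional times, we set $u(t)=u^0$. The weak convergences follow from Lemmas \ref{lem.A}(a) and \ref{lem.epi} and the Poincar\'e inequality.
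\end{proof}

From now on, $R_\varphi$ denotes the residual of this limit $u$.

\begin{lemma}\label{lem.res}
If $\varphi\in\X$ is $\eps$-convex and $0\le\psi\in\T_T$, then
$$
  R_\varphi(\psi)-\int_{Q_T}D_\varphi(u;\na u)\psi\,dxdt\le C_T\eps\|\psi\|_\infty.
$$
If $-\varphi$ is $\eps$-convex too, the modulus of the left-hand side is at most $2C_T\eps\|\psi\|_\infty$ for every $\psi\in\T_T$.
\end{lemma}

\begin{proof}
Insert $\psi(t)$ in \eqref{3.phi} and integrate in time. By \eqref{3.P} and Lemma \ref{lem.epi}, the right-hand side is at most $C_T\eps\|\psi\|_\infty$. The first term on the left equals
$$
  -\int_{Q_T}\varphi(u^\tau)\frac{\psi(t+\tau)-\psi(t)}{\tau}dxdt
  -\frac1\tau\int_0^\tau\int_\Omega\varphi(u^\tau(0))\psi\,dxdt,
$$
and it tends to $-\int_{Q_T}\varphi(u)\pa_t\psi\,dxdt-\int_\Omega\varphi(u^0)\psi(\cdot,0)dx$.

By Lemma \ref{lem.conv}, $F(u^\tau)\na u^\tau\rightharpoonup F(u)\na u$ weakly in $L^2(Q_T)$ for every continuous $F$ with compact support. Moreover, $b^\tau\to b$, $\tau w^\tau\to0$, and $\tau\na w^\tau\to0$ in $L^2(Q_T)$. We can thus pass to the limit in the terms with $G^\tau$ and $g^\tau$. This produces all remaining terms of $R_\varphi(\psi)$ except $\int_{Q_T}D_\varphi(u;\na u)\psi\,dxdt$, and proves the first claim. For the second, apply the first to $\pm\varphi$ and to the positive and negative parts of $\psi$.
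\end{proof}

\section{The limit $\eps\to0$}\label{sec.eps}

\begin{lemma}[Chain rule]\label{lem.chain}
Let $\Phi\in\X^N$, $\Xi\in C^2(\R^N)$, and $\phi\in\T_T$, and let $\mathcal C$ be the convex hull of $\Phi(\R^n_+)$. There are $\psi^k\in\T_T^N$ such that
$$
  \sum_{i=1}^NR_{\Phi_i}(\psi_i^k)\to R_{\Xi\circ\Phi}(\phi),\qquad
  \psi^k\to\Xi'(\Phi(u))\phi\ \mbox{ in }L^2(Q_T),
$$
and $|\psi_i^k|\le\|\phi\|_\infty\max_{\mathcal C}|\pa_i\Xi|$. If $\phi\ge0$, and $\pa_i\Xi\ge0$ on $\mathcal C$, then $\psi_i^k\ge0$.
\end{lemma}

\begin{proof}
Choose $\tilde u\in C^\infty(\overline\Omega;\R^n_+)$ such that $v^0=\Phi(\tilde u)$ satisfies $\|v^0-\Phi(u^0)\|_{L^1(\Omega)}\le1/k$. Set $v=\Phi(u)$ for $t>0$ and $v=v^0$ for $t\le0$. Then $v\in L^2(-1,T;H^1(\Omega;\R^N))$ has values in $\mathcal C$. For $0<s<1$, define
$$
  v^s(t)=\frac1s\int_{t-s}^tv(t')dt',\qquad \chi=\Xi'(v^s)\phi,\qquad
  \psi(t)=\frac1s\int_t^{t+s}\chi(t')dt'.
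$$
Then $\psi\in\T_T^N$ has the stated bound and sign. Since $\pa_tv^s=(v(t)-v(t-s))/s$ and $v^s(0)=v^0$, a shift in time gives
\begin{align*}
  -\int_{Q_T}v\cdot\pa_t\psi\,dxdt-\int_\Omega v^0\cdot\psi(\cdot,0)dx
  &=\int_{Q_T}\pa_tv^s\cdot\Xi'(v^s)\phi\,dxdt\\
  &=-\int_{Q_T}\Xi(v^s)\pa_t\phi\,dxdt-\int_\Omega\Xi(v^0)\phi(\cdot,0)dx.
\end{align*}
Replacing $v^0$ by $\Phi(u^0)$ on both sides causes an error $O(1/k)$, uniformly in $s$.

As $s\to0$, we have $v^s\to v$ and $\psi\to\Xi'(v)\phi$ in $L^2(0,T;H^1(\Omega))$, with uniform $L^\infty$ bounds. The flux and reaction terms of $R_{\Phi_i}(\psi_i)$ pair $\na\psi_i$ with a fixed $L^2$ function and $\psi_i$ with a fixed $L^1$ function, so they converge. Their limits add up to the corresponding terms of $R_{\Xi\circ\Phi}(\phi)$, because $\sum_i\pa_i\Xi(v)\Phi_i'(u)=(\Xi\circ\Phi)'(u)$. We take $\psi^k=\psi$ with $s=s(k)$ sufficiently small.
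\end{proof}

Fix $\vartheta\in C^\infty(\R;[0,1])$ with $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[1,\infty)$. For $K\ge1$ and $0<\eps<1$, the function $\theta(s)=\theta_{K,\eps}(s)=\vartheta(\eps\log(s/K))$ equals one on $[0,K]$, vanishes for $s\ge Ke^{1/\eps}$, and satisfies
$$
  s|\theta'(s)|+s^2|\theta''(s)|\le C\eps.
$$
Our truncation is
\begin{equation}\label{5.Phi}
  \Phi_i(u)=K+\theta(\rho)(u_i-K),\qquad\mbox{for which}\quad |\Phi_i''(u)|\le\frac{C\eps}{1+\rho}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.ex}, case {\rm (i)}]
Let $\xi$ and $\phi$ be as in the definition, and choose $K\ge1$ such that $\xi$ is constant on $\{\rho\ge K\}$. The map $\Phi:\R^n_+\to\R^n_+$ is the identity on $\{\rho\le K\}$ and maps $\{\rho\ge K\}$ into itself. Consequently,
$$
  \xi\circ\Phi=\xi,\qquad \pa_i\xi(\Phi(u))\,\Phi_i''(u)=0\quad\mbox{for all }u\mbox{ and }i.
$$
By \eqref{5.Phi}, the bound $|A(u)|\le C(1+\rho)$, and Lemma \ref{lem.A}(a), we have $|D_{\Phi_i}|\le C\eps|z|^2\le C\eps D_h$. Thus $\pm\Phi_i$ are $C\eps$-convex. We apply Lemma \ref{lem.chain}, with $\Xi$ a $C^2$ extension of $\xi$, and estimate each $R_{\Phi_i}(\psi_i^k)$ by Lemma \ref{lem.res}. As $k\to\infty$, we obtain
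$$
  |R_\xi(\phi)|\le\sum_i\bigg|\int_{Q_T}D_{\Phi_i}(u;\na u)\,\pa_i\xi(\Phi(u))\phi\,dxdt\bigg|
  +C\eps\|\xi'\|_\infty\|\phi\|_\infty.
$$
The integrals vanish, and neither $u$ nor $C$ depends on $\eps$. Hence $R_\xi(\phi)=0$. The other assertions are contained in Lemma \ref{lem.conv}.
\end{proof}

\section{Vanishing self-diffusion}\label{sec.no}

In this section, (H5$''$) holds and some $a_{ii}$ vanishes, so all $a_{i0}$ are positive. In pointwise estimates, we normalize $z$ by $D_h(u;z)=1$ and write $\pa_zF=F'(u)\cdot z$. The symbol $\lesssim$ hides constants that depend only on the coefficients and $\vartheta$. By \eqref{2.D},
\begin{equation}\label{6.z}
  |z_i|\lesssim\sqrt{u_i},\qquad |\pa_z(u_iu_j)|\lesssim\sqrt{u_iu_j}\quad\mbox{whenever }a_{ij}>0.
\end{equation}
Since $(Az)_i=a_{i0}z_i+\sum_ja_{ij}\pa_z(u_iu_j)$, it follows that $|z|\lesssim\sqrt\rho$ and $|Az|\lesssim1+\rho$. We first show that one-sided truncations suffice.

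\begin{lemma}\label{lem.crit}
Suppose that, for all $K\ge1$, $\eps>0$, and $i$, there are $\eps$-convex functions $\Phi_i^\pm\in\X$ with $\|\Phi_i^\pm\mp u_i\|_{C^2(\{\rho\le K\})}\le\eps$. Then $u$ is a renormalized solution.
\end{lemma}

\begin{proof}
By linearity, it is enough to show $R_\xi(\phi)\le0$ for $0\le\phi\in\T_T$. Subtracting a constant and extending, we may assume that $\xi\in C_c^2(\R^n)$. Let $K$ be so large that $\xi(u)=0$ for all $u\in\R^n_+$ with $\rho\ge K/2$, and set $\zeta=\vartheta(2\rho/K-1)$. Then $|D_\zeta|\lesssim K^{-2}K^{1/2}K$, so $\pm\zeta$ are $CK^{-1/2}$-convex.

Let $\beta$ be smooth and nondecreasing, with $\beta'$ compactly supported and $\beta(s)=s$ for $|s|\le\|\xi\|_\infty$. Define $\Phi=(\Phi^+,\Phi^-,\zeta)\in\X^{2n+1}$ and
$$
  \Xi(v^+,v^-,y)=y\,\beta\Big(\xi(v^+)+\|\xi'\|_\infty\sum_i(v_i^++v_i^-)\Big).
$$
For $0\le y\le1$, the function $\Xi$ is nondecreasing in each $v_i^\pm$, and its gradient is bounded independently of $K$ and $\eps$. Lemmas \ref{lem.res} and \ref{lem.chain} give
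$$
  R_{\Xi\circ\Phi}(\phi)\le\sum_{j=1}^{2n+1}\int_{Q_T}D_{\Phi_j}(u;\na u)\,\pa_j\Xi(\Phi(u))\phi\,dxdt+C(\eps+K^{-1/2}).
$$
Both $\Xi\circ\Phi$ and the integrands vanish where $\rho>K$. Let $\eps\to0$ with $K$ fixed. Then $\Xi\circ\Phi\to\zeta\xi=\xi$ in $C^2(\R^n_+)$, and the sum of the integrands tends to $D_\zeta(u;\na u)\xi(u)\phi=0$ in $L^1(Q_T)$. Hence $R_\xi(\phi)\le CK^{-1/2}$, and we let $K\to\infty$.
\end{proof}

The hypothesis of this lemma is invariant under the change of variables $u_i\mapsto\pi_iu_i$, which replaces $\pi_i$ by $1$ and $a_{ij}$ by $a_{ij}/\pi_j$. To verify it, we may therefore assume that $\pi_i=1$ and $a_{ij}=a_{ji}$. Then
\begin{equation}\label{6.D}
  D_\varphi=\sum_ia_{i0}z_i\,\pa_z\pa_i\varphi+\frac12\sum_{i,j}a_{ij}\,\pa_z(u_iu_j)\,\pa_z(\pa_i\varphi+\pa_j\varphi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.ex}, case {\rm (ii)}]
Let $a_{11}=0$, and set
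$$
  \sigma=u_2+\cdots+u_n,\quad r=u_1-\sigma,\quad \Pi=u_1+u_1\sigma+\sigma^2,\quad \Gamma=r^2+\sigma^2.
$$
Take $\theta=\theta_{L,\eps}$ with $L\ge1$ so large that $\Pi,\Gamma\le L$ on $\{\rho\le K\}$. We show that $|D_\varphi|\lesssim\eps$ for $\varphi=u_j\theta(\Pi)$, $j\ge2$, and for $\varphi=r\theta(\Gamma)$. Since $u_1=r+\sigma$, linear combinations of these functions then satisfy the hypothesis of Lemma \ref{lem.crit}.

Let $\varphi=u_j\theta(\Pi)$. We may assume that $\Pi\ge1$. By \eqref{6.z}, every monomial $\mu=u_k$ or $\mu=u_ku_\ell$ with $(k,\ell)\ne(1,1)$ satisfies $\mu\le\Pi$ and $|\pa_z\mu|\lesssim\sqrt\Pi$. In particular, $|Az|\lesssim\sqrt\Pi$. Both $\Pi$ and $u_j\pa_i\Pi$ are sums of such monomials, and $\pa_i\varphi=\delta_{ij}\theta(\Pi)+u_j\pa_i\Pi\,\theta'(\Pi)$. Hence $|\pa_z\pa_i\varphi|\lesssim\eps/\sqrt\Pi$ and $|D_\varphi|\lesssim\eps$.

Let $\varphi=r\theta(\Gamma)$. Since $\Gamma$ is comparable to $\rho^2$, we have $|\varphi''|\lesssim\eps/\rho$. For $j\ge2$, \eqref{6.z} gives $|z_j|\lesssim1$. Together with $\sigma z_1=\pa_z(u_1\sigma)-u_1\pa_z\sigma$, this implies $\sigma|z|\lesssim\rho$. The first sum in \eqref{6.D} is bounded by $C\eps|z|^2/\rho\lesssim\eps$, and the terms with $i,j\ge2$ by $C\eps\sigma|z|/\rho\lesssim\eps$. For the remaining terms, we use $\pa_1\varphi+\pa_j\varphi=2r\sigma\theta'(\Gamma)$ for $j\ge2$ to obtain
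$$
  |\pa_z(u_1u_j)\,\pa_z(\pa_1\varphi+\pa_j\varphi)|
  \lesssim\eps\rho\Big(\frac{|\pa_z\sigma|}{\rho}+\frac{\sigma|z|}{\rho^2}\Big)\lesssim\eps.\qedhere
$$
\end{proof}

In case (iii), the cross-diffusion terms cancel in the equation for $u_1-u_2$, a classical observation (see, e.g., \cite{Kim84}). We recover the missing gradient bound from a suitable truncation of $(u_1-u_2)^2$.

\begin{proof}[Proof of Theorem \ref{thm.ex}, case {\rm (iii)}]
Set $q=u_1u_2$ and $r=u_1-u_2$, so that $\rho^2=r^2+4q$. Write $\dot q=\pa_zq$ and $\dot r=\pa_zr$. Then
\begin{equation}\label{6.qr}
  z_1=\frac{\dot q+u_1\dot r}{\rho},\qquad z_2=\frac{\dot q-u_2\dot r}{\rho},\qquad |\dot q|\lesssim\sqrt q\le\rho.
\end{equation}
With $L=Ke^{1/\eps}$, the truncation \eqref{5.Phi} therefore satisfies
$$
  |D_{\Phi_i}|\lesssim\eps|z|1_{\{\rho\le L\}}\lesssim\eps\big(1+\dot r^21_{\{\rho\le L\}}\big).
$$
It suffices to find $H\in\X$ such that
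\begin{equation}\label{6.H}
  D_H\ge c\,\dot r^21_{\{\rho\le L\}}-C,\qquad \|H\|_{C^2(\{\rho\le K\})}\le CK^2,
\end{equation}
with $c,C>0$ independent of $L$. Indeed, Lemma \ref{lem.crit} then applies to $\Phi_i^\pm=\pm\Phi_i+\Lambda\eps H$, where $\Lambda$ is a large constant independent of $\eps$.

{\em Step 1: Construction.} Choose nonnegative $g_\pm\in C_c^\infty((L^2,\infty))$, each with integral $L$, such that $g_+\le2/L$, $g_+(p)=0$ for $p\ge2L^2$, and $g_-(p)\le1/p$. This is possible because $\int^\infty dp/p$ diverges. Set $g=g_+-g_-$ and
$$
  H_0(u)=\frac12\int_q^\infty g(p)\big(\sqrt{r^2+4p}-\rho\big)dp,\qquad
  \gamma_\pm=\int_q^\infty\frac{2p\,g_\pm(p)}{(r^2+4p)^{3/2}}dp.
$$
The function $H_0$ is smooth, and its integrand vanishes at $p=q$. With $\gamma=\gamma_+-\gamma_-$, differentiation gives
$$
  \pa_z\pa_1H_0=\gamma\dot r+g(q)\frac{u_2}{\rho}\dot q,\qquad
  \pa_z\pa_2H_0=-\gamma\dot r+g(q)\frac{u_1}{\rho}\dot q.
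$$
Thus $D_{H_0}=\gamma X+g(q)(a_{12}\dot q^2+\dot qY)$, where
$$
  X=\dot r(a_{10}z_1-a_{20}z_2),\qquad Y=(a_{10}u_2z_1+a_{20}u_1z_2)/\rho.
$$

{\em Step 2: Lower bound.} The properties of $g_\pm$ imply that $0\le\gamma_\pm\le\frac14$, that $\gamma_+\ge\frac2{27}$ if $\rho\le L$, and that
$$
  \gamma_-\le\int_q^\infty\frac{2\,dp}{(r^2+4p)^{3/2}}=\frac1\rho.
$$
By \eqref{6.qr} and Young's inequality, $X\ge c\dot r^2-C$. By \eqref{6.z}, $|X|\lesssim\rho$ and $Y^2\lesssim q/\rho\le\sqrt q$. It follows that $\gamma X\ge c\dot r^21_{\{\rho\le L\}}-C$. Since $1\le q\le2L^2$ on the support of $g_+$ and $q\ge1$ on that of $g_-$, we also have
\begin{align*}
  g_+(q)(a_{12}\dot q^2+\dot qY)&\ge-g_+(q)Y^2/(4a_{12})\ge-C,\\
  g_-(q)|a_{12}\dot q^2+\dot qY|&\lesssim(q+q^{3/4})/q\lesssim1.
\end{align*}
So $H_0$ satisfies the first inequality in \eqref{6.H}.

{\em Step 3: Cutoff along the axes.} The functions $H_0$ and $H_0'$ are bounded, and they vanish for $q\ge M$ if $g$ is supported in $[0,M]$. On $\{q\le M,\ \rho\ge1\}$, \eqref{6.z} gives $|z||Az|\le C(M)\rho$. Therefore $H=\theta_{L,\delta}(\rho)H_0-H_0(0)$ belongs to $\X$ and satisfies
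$$
  |D_H-\theta_{L,\delta}(\rho)D_{H_0}|\le C(g)\delta\le1
$$
for small $\delta$. This proves the first inequality in \eqref{6.H}. On $\{\rho\le L\}$, we have $q<L^2$. Since $\int g\,dp=0$, there $H$ is an even function of $r$ alone, which vanishes at $r=0$ and has the second derivative $\gamma\in[-\frac14,\frac14]$. This proves the second inequality.
\end{proof}

\begin{remark}[Failure of two-sided truncations]\label{rem.no}\rm
Let $a_{11}=a_{22}=0$, in the normalization above, and suppose that $\varphi\in\X$ satisfies $|D_\varphi|\le\eps D_h$. Restricting to $u_3=\cdots=u_n=0$ by continuity, we may assume that $n=2$. Set $e=(1,1)$, $e'=(1,-1)$, $u=se$ with $s\ge1$, and $z_\pm=e\pm\sqrt s\,e'$. Then $D_h(u;z_\pm)\lesssim1$, and Lemma \ref{lem.A}(b) gives $|\varphi''(u)|\lesssim\eps/s$. Since $Ae=(a_{10},a_{20})+2a_{12}se$ and $Ae'=(a_{10},-a_{20})$,
$$
  D_\varphi(u;z_+)-D_\varphi(u;z_-)=4a_{12}s^{3/2}\,e'\cdot\varphi''(se)e+O(\eps).
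$$
Hence $|\frac{d}{ds}(\pa_1\varphi-\pa_2\varphi)(se)|\lesssim\eps s^{-3/2}$. If $\varphi=u_1$ near $Le$ for some $L\ge1$, integration over $s\ge L$ yields $\eps\ge c\sqrt L$. Thus no family of truncations satisfies $|D_\varphi|\le CD_h$ uniformly in the truncation level, which is the type of bound used in the proof of \cite[Lemma 11]{ChJu17}. This does not disprove existence. For $n\ge3$, we have not been able to construct the one-sided truncations required in Lemma \ref{lem.crit}.
\end{remark}

\end{document}
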